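\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\ri{{\rm i}}
\def\dd{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sF}{\mathsf F}
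\newcommand{\sG}{\mathsf G}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Generic Nonexistence of Moving Gap Solitons]{Generic Nonexistence of Moving Gap Solitons in Periodic Media of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the cubic Gross-Pitaevskii equation in $d\geq1$ dimensions with a periodic potential $V+\eps W$. For each smooth $V$ and a generic smooth $W$ we prove that, for every $\eps\neq0$, no exponentially localized solution reproduces itself, up to a phase, after a nonzero lattice shift. Amplitude, frequency and speed are arbitrary. In one dimension this rules out moving gap solitons of all velocities. In higher dimensions it rules out all velocities in lattice directions, and hence every family whose velocities fill an open set. The proof rests on a high energy estimate in Bloch variables and on a Fermi golden rule of infinite rank, which is proved rather than assumed. For the coupled mode equations with any number of modes we also determine the velocities at which a spectral gap is possible. There is at most one unless the group velocities are collinear.
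\end{abstract}

\maketitle

\noindent{\bf Key-words:} moving gap soliton, periodic media, Gross-Pitaevskii, coupled mode equations, Fermi golden rule, genericity

\section{Introduction}\label{S:intro}

In a homogeneous medium a Galilean boost gives a solitary wave of the Schr\"odinger equation any prescribed velocity. A periodic medium has no such symmetry, and it is a basic question whether it carries moving solitary waves at all. We study this question for the Gross-Pitaevskii equation
\begin{equation}\label{E:GP}
\ri\pa_tu+\Delta u-(V(x)+\eps W(x))u-\sigma(x)|u|^2u=0,\qquad x\in\R^d,\ t\in\R,
\end{equation}
where $V,W,\sigma$ are real functions on $\T^d:=\R^d/2\pi\Z^d$.

Asymptotic theory suggests a positive answer. For small $\eps$ the envelopes of a wave-packet built from $N$ Bloch waves satisfy the coupled mode equations (CMEs)
\begin{equation}\label{E:CME}
\ri(\pa_TA_j+v_g^{(j)}\cdot\nabla_XA_j)+\sum_{r=1}^N\kappa_{jr}A_r+N_j(\vec A)=0,\qquad j=1,\dots,N,
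\end{equation}
with group velocities $v_g^{(j)}\in\R^d$, a Hermitian matrix $\kappa$ and cubic terms $N_j$. The approximation is valid for times of order $\eps^{-1}$, see \cite{GWH01,SU01,DH17} for $d=1$ and \cite{DW18} for general $d$. For $d=1$ and $N=2$ the CMEs possess gap solitons whose velocities fill an interval \cite{AW89}. Dohnal and Wahlers \cite{DW18} asked whether such a family exists for $d\geq2$, since it would provide coherent waves of \eqref{E:GP} with a $d$-dimensional range of velocities. They found a spectral gap for $d=2$, $N=4$, and proved the existence of standing gap solitons in \cite{DW19}. In the cases which they examined the gap closes in a moving frame.

For equation \eqref{E:GP} itself the closest work is that of Pelinovsky and Schneider \cite{PS08}. For $d=1$ and $V=0$ they argue that exponentially decaying traveling solutions should not exist in general, and they construct traveling solutions with small oscillatory tails on long intervals. A similar construction for a wave equation is given in \cite{DPS23}. These theorems bound the tails from above and do not exclude that they vanish. The tails are small beyond all orders of $\eps$, and we know of no proof of nonexistence even for small solitons in one dimension. Known results on related problems concern a neighborhood of a given solution or small amplitudes. Sigal \cite{S93} used the Fermi golden rule to show that periodic and quasiperiodic solutions fail to persist under generic perturbations. For small Klein-Gordon breathers see \cite{GGSZ21,KM25}.

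We prove a nonexistence theorem without any smallness condition. It applies to the following solutions.

\begin{definition}
A \emph{pulse} is a bounded distributional solution $u\not\equiv0$ of \eqref{E:GP} for which there are $b\in\Z^d$, $\theta_0\in\R$ and $T,C,c>0$ such that
$$u(x+2\pi b,t+T)=e^{\ri\theta_0}u(x,t),\qquad |u(x,t)|\leq Ce^{-c|x-vt|},\qquad v:=2\pi b/T.$$
The pulse is \emph{moving} if $b\neq0$.
\end{definition}

The standard ansatz for a moving gap soliton, used in \cite{PS08}, is
\begin{equation}\label{E:ansatz}
u(x,t)=e^{-\ri\omega t}\Psi(x-vt,x),
\end{equation}
where $\Psi$ decays exponentially in the first argument and is periodic, or Bloch periodic, in the second. Such a solution is a moving pulse whenever $v$ is a nonzero real multiple of a vector in $\Z^d\setminus\{0\}$. Our hypotheses on the coefficients are
\begin{itemize}
\item[(A1)] $V,\sigma\in C^\infty(\T^d,\R)$,
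\item[(A2)] the set $O:=\{x\in\T^d:\sigma(x)\neq0\}$ is dense.
\end{itemize}
They allow, in particular, $V=0$ and $\sigma=\pm1$. The main result is

\begin{theorem}\label{T:main}
Let $d\geq1$ and assume (A1), (A2). There is a dense $G_\delta$ set $\mathcal G\subset C^\infty(\T^d,\R)$ such that for every $W\in\mathcal G$ and every $\eps\neq0$ each pulse of \eqref{E:GP} has a modulus independent of $t$. In particular, \eqref{E:GP} has no moving pulse. The same holds with $C^r(\T^d,\R)$, $r\in\N_0$, in place of $C^\infty(\T^d,\R)$.
\end{theorem}

Thus for $W\in\mathcal G$ and $d=1$ there is no soliton \eqref{E:ansatz} with $v\neq0$, not even at isolated values of $(\eps,\omega,v)$. For $d\geq2$ a dense set of velocities is excluded, so that no family of solitons \eqref{E:ansatz} has a $d$-dimensional range of velocities. Some exceptional set of potentials is necessary, as the boosted solitons for constant coefficients show. The theorem does not cover a single soliton traveling in an irrational direction when $d\geq2$, nor solitons with slower than exponential decay. Being a Baire category statement, it does not decide the question for a prescribed potential.

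Our second result settles the question of \cite{DW18} on spectral gaps for all $N$ and $d$. In the frame $X-vT$ the linear part of \eqref{E:CME} has the symbol
$$L_v(K):=\diag\big((v_g^{(j)}-v)\cdot K\big)_{j=1}^N-\kappa,\qquad K\in\R^d.$$
We speak of a \emph{gap at the velocity $v$} if $\bigcup_K\operatorname{spec}L_v(K)$ is not dense in $\R$.

\begin{theorem}\label{T:CME}
A Hermitian matrix $\kappa$ with a gap at the velocity $v$ exists if and only if, on every line through $v$, the two open half-lines issuing from $v$ contain equally many of the points $v_g^{(j)}$, counted with multiplicity. There is at most one such $v$, unless the $v_g^{(j)}$ are collinear, in which case every such $v$ lies in their convex hull.
\end{theorem}

For $d\geq2$ the gap velocities of the CMEs therefore never fill an open set, however many modes are coupled.

We explain the idea of the proof of Theorem \ref{T:main} in Sec.~\ref{S:frame}. Theorem \ref{T:CME} is proved in Sec.~\ref{S:gaps}. In Sec.~\ref{S:lin} we estimate localized solutions of the linear periodic problem, and in Sec.~\ref{S:FGR} we show that a pulse couples to infinitely many radiation modes. These two results are combined in Sec.~\ref{S:proof} to prove Theorem \ref{T:main}.

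\subsection{The Moving Frame and the Idea of the Proof}\label{S:frame}

Fix $b\in\Z^d$ and let $\cC:=\R^d\times(\R/2\pi\Z)$, with points $(y,s)$. For a function $f$ on $\T^d$ we put $f^\flat(y,s):=f(y+bs)$. Given a pulse, set $\nu:=2\pi/T$, so that $v=\nu b$, and write
$$u(x,t)=e^{\ri(v\cdot x/2-|v|^2t/4-\omega t)}\,U(x-vt,\nu t).$$
For a suitable $\omega\in\R$ the profile $U$ is $2\pi$-periodic in $s$. With $Q:=V+\eps W$ it solves
\begin{equation}\label{E:U}
PU=\cN(U)\ \text{ on }\cC,\qquad P:=P_0-Q^\flat,\quad P_0:=\ri\nu\pa_s+\Delta+\omega,\quad \cN(U):=\sigma^\flat|U|^2U.
\end{equation}
The modulus $|u|$ is independent of $t$ exactly if $|U|$ is invariant under the shifts $\mathcal S_h(y,s):=(y-bh,s+h)$, $h\in\R$. If $b\neq0$, this invariance and the decay in $y$ force $U=0$.

We write $L^2_\gamma$ for the space with the norm $\|w\|_\gamma:=\|e^{\gamma|y|}w\|_{L^2(\cC)}$, and $(F,\psi):=\Real\int_\cC F\overline\psi$. As usual, $\langle x\rangle:=(1+|x|^2)^{1/2}$.

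The operator $P_0$ annihilates the plane waves $e^{\ri(\xi\cdot y+js)}$ with $|\xi|^2+\nu j=\omega$, and infinitely many harmonics $j$ occur. Formally, $U$ can survive a change $\phi$ of the potential only if $(\phi^\flat U,\psi)=0$ for all bounded solutions $\psi$ of the linearized equation. This is the Fermi golden rule. If these conditions have infinite rank, while the pulse has only finitely many degrees of freedom, then generic potentials admit no pulse. This is the principle of Henry's transversality theorem for maps of index $-\infty$ \cite{H05}.

Both premises have to be proved. The finiteness is a high energy property of $P$, where for $d\geq2$ many Bragg resonances interact. The infinite rank cannot be read off from high frequency asymptotics, because $U$ is smooth in time and the integrals decay faster than any power. We verify it at a potential of finite smoothness. There the conditions for linear perturbations imply those for all perturbations $c(x)|u|^{2k}u$, and the latter can be tested with plane waves.

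\section{Spectral Gaps of the CMEs in Moving Frame Variables}\label{S:gaps}

\begin{proof}[Proof of Theorem \ref{T:CME}]
Put $w_j:=v_g^{(j)}-v$ and let $\kappa_0$ be the block of $\kappa$ belonging to the indices with $w_j=0$. If there is a gap, we pick $\Omega$ in it such that $\kappa_0+\Omega$ is invertible. The number of positive eigenvalues of $L_v(K)-\Omega$ does not depend on $K$. Let $\xi$ be orthogonal to no nonzero $w_j$, and let $D_R$ be diagonal with entries $R^{-1/2}$ for $w_j\neq0$ and $1$ for $w_j=0$. Then
$$D_R(L_v(R\xi)-\Omega)D_R\to\diag(w_j\cdot\xi)_{w_j\neq0}\oplus(-\kappa_0-\Omega)\qquad(R\to\infty),$$
and the limit is invertible. By Sylvester's law of inertia, $\#\{j:w_j\cdot\xi>0\}$ is the same for all such $\xi$. Given a unit vector $e$, choose $\xi_0\perp e$ orthogonal to no $w_j\notin\R e$. Comparing $\xi=\xi_0+\delta e$ with $\xi=\xi_0-\delta e$ for small $\delta>0$, we find that equally many $w_j$ are positive and negative multiples of $e$.

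Conversely, under this condition the nonzero $w_j$ form pairs $w_j=\alpha e$, $w_r=-\beta e$ with $\alpha,\beta>0$. Set $\kappa_{jr}=\kappa_{rj}=1$ for each pair, $\kappa_{jj}=1$ if $w_j=0$, and let all other entries vanish. With $t=e\cdot K$, the block of $L_v(K)-\Omega$ belonging to a pair has the determinant
$$(\alpha t-\Omega)(-\beta t-\Omega)-1\leq\frac{(\alpha+\beta)^2}{4\alpha\beta}\,\Omega^2-1.$$
Hence a neighborhood of $\Omega=0$ is a gap.

Finally, the condition gives $\sum_{w_j\neq0}w_j/|w_j|=0$, so $v$ minimizes the convex function $z\mapsto\sum_j|z-v_g^{(j)}|$. The minimizers lie in the convex hull of the $v_g^{(j)}$, and the function is strictly convex unless these points are collinear.
\end{proof}

\section{Localized Solutions of the Linear Problem}\label{S:lin}

Set $C_1:=(d+2)^{d+1}$ and $r_0:=d+C_1(8d+13)$. In this section $\gamma\in(0,1]$ and $M\geq1$ are fixed, and
\begin{equation}\label{E:par}
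\|Q\|_{C^{r_0}}\leq M,\qquad M^{-1}\leq\nu\leq M,\qquad|\omega|\leq M.
\end{equation}
Implicit constants depend only on $d,b,\gamma,M$.

Let $\hat w(\xi,j)$ be the unitary Fourier transform on $\cC$. For $l\in\Z$ and $k\in\R^d$ we define the Bloch variables
$$\tilde w_l(k):=\big(\hat w(k+m,\,l+b\cdot m)\big)_{m\in\Z^d}\in\ell^2(\Z^d).$$
Then $\|w\|_{L^2}^2=\sum_l\int_{[0,1]^d}\|\tilde w_l\|^2\dd k$, and $-P$ acts on $\tilde w_l(k)$ as
$$A_l(k):=\diag(a_m(k))+\cQ,\qquad a_m(k):=(k+m)\cdot(k+m)+\nu(l+b\cdot m)-\omega.$$
Here $\cQ$ is the convolution with the Fourier coefficients of $Q$. It is self-adjoint, $\|\cQ\|\leq M$, and its entries are $O(\langle m-m'\rangle^{-r_0})$.

Let $\cX$ be the space of all $w\in L^2(\cC)$ such that each $\tilde w_l$ extends holomorphically to the tube $\cT:=\{k\in\C^d:|\Imag k|<\gamma\}$. It contains $L^2_\gamma$. The mean value inequality and Plancherel's identity give
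\begin{equation}\label{E:PW}
\sum_l\sup_{K}\|\tilde F_l\|^2\leq C_K\|F\|_\gamma^2\qquad\text{for compact }K\subset\cT.
\end{equation}
We also use the space $\cH$ with the norm $\|w\|_\cH:=\|(1+|\xi|^2+|j|)^{3/8}\hat w\|_{L^2}$. It embeds compactly into $L^2_{-\gamma}$.

\begin{proposition}\label{P:lin}
Assume \eqref{E:par}. If $w\in\cX$ and $Pw\in L^2_\gamma$, then
\begin{equation}\label{E:lin}
\|w\|_\cH\lesssim\|Pw\|_\gamma.
\end{equation}
If the operators $P_i$ satisfy \eqref{E:par}, $w_i\in\cX$, and $P_iw_i$ is bounded in $L^2_\gamma$, then every weak $L^2$-limit of $(w_i)$ lies in $\cX$.
\end{proposition}

No spectral gap and no regularity of the Fermi surface is required. For the proof we fix $l$ and abbreviate
$$\lambda:=(1+|l|)^{1/2},\qquad A:=A_l,\qquad f:=\tilde w_l,\qquad g:=-\widetilde{(Pw)}_l.$$
By analyticity $Af=g$ on $\cT$, and so $\langle m\rangle^2f$ is holomorphic in $\ell^2$ as well. With $I:=[-1,2]^d$ we put
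$$\sF:=\|f\|_{L^2(I)},\qquad \sG:=\sup\{\|g(k)\|:k\in\C^d,\ \dist(k,I)\leq\gamma/2\}.$$
On $I$ we have $\|g\|+\|\nabla g\|\lesssim\sG$ and
\begin{equation}\label{E:ell}
\|\langle m\rangle^\tau f\|\lesssim\lambda^\tau\|f\|+\sG\quad(0\leq\tau\leq2),\qquad\lambda^2\|f\|^2\lesssim\|\langle m\rangle f\|^2+\sG^2.
\end{equation}
The first bound follows from $\langle m\rangle^2\lesssim|a_m|+\lambda^2$, the second from $\langle Af,f\rangle=\langle g,f\rangle$.

\subsection{A bound for complex wave-vectors}

The first lemma combines the complex wave-vector of Thomas \cite{T73} with a division argument in Bloch variables, in the spirit of \cite{KV00}.

\begin{lemma}\label{L:crude}
Let $K'\subset\cT$ be a compact neighborhood of the compact set $K$. Then
$$\sup_K\|f\|\leq\exp(C\lambda^{d+1})\sup_{K'}\|g\|,$$
where $C$ also depends on $K,K'$. Moreover,
\begin{equation}\label{E:Markov}
\|\nabla f\|_{L^2(I)}\lesssim\lambda^{2d+2}(\sF+\sG).
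\end{equation}
\end{lemma}

\begin{proof}
At $k_*:=(\frac12+\ri(M+1),0,\dots,0)$ we have $|\Imag a_m|\geq M+1$ for all $m$, so $\|A(k_*)^{-1}\|\leq1$. Let $\mathbb B\subset\C^d$ be a ball centered at $k_*$ which contains $K'$. If $C_2$ is large, then $|a_m|\geq M+1$ on $\mathbb B$ for $|m|>C_2\lambda$. The corresponding block of $A$ has an inverse of norm at most one. Its Schur complement $\Gamma(k)$ is a holomorphic matrix of size $q\lesssim\lambda^d$, with $\|\Gamma\|\leq C_3\lambda^2$ and $C_3\geq1$. Since $\Gamma(k_*)^{-1}$ is a block of $A(k_*)^{-1}$, we have $|\det\Gamma(k_*)|\geq1$. The function
$$h:=q\log(C_3\lambda^2)-\log|\det\Gamma|$$
is nonnegative and superharmonic on $\mathbb B$. Hence $\int_{\mathbb B}h\leq|\mathbb B|\,h(k_*)\lesssim\lambda^{d+1}$. Where $\det\Gamma\neq0$,
$$\|A^{-1}\|\lesssim1+\|\Gamma^{-1}\|\leq1+\|\Gamma\|^{q-1}/|\det\Gamma|\lesssim e^h.$$
So $\log\|f\|\leq C+h+\log\sup_{K'}\|g\|$ almost everywhere on $K'$. The left side is subharmonic. Averaging over balls of a fixed radius around the points of $K$ gives the first claim.

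In particular, $\|f\|\leq\exp(C\lambda^{d+1})\sG$ for $\dist(k,I)\leq\gamma/4$. Divide $I$ into congruent cubes whose diameter is a small fixed multiple of $\gamma$. On each cube the Taylor polynomial of $f$ of a suitable degree $q'\lesssim\lambda^{d+1}$ approximates $f$ in $C^1$ up to $O(\sG)$. For a polynomial of degree $q'$ on a fixed cube, Markov's inequality in $L^2$ \cite{HST37} bounds the norm of the gradient by $Cq'^2$ times the norm of the polynomial. Applied to each component, it yields \eqref{E:Markov}.
\end{proof}

\subsection{Estimate at high energies}

The next lemma is a version of the cluster decomposition used by Bourgain \cite{B99}. We include the short proof. Fix $k_0\in I$ and $B\geq1$, and let $S:=\{m\in\Z^d:|a_m(k_0)|\leq B\}$. Two points of $S$ belong to the same \emph{cluster} if they are joined by a chain in $S$ with steps of length at most $4B$.

\begin{lemma}\label{L:cluster}
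If $B$ is large in terms of $d$, every cluster has diameter at most $B^{C_1}$.
\end{lemma}

\begin{proof}
Let $m_0\in S$ and $\xi:=m_0+k_0+\nu b/2$. Every $m\in S':=S-m_0$ satisfies
\begin{equation}\label{E:shell}
\big|\,2\xi\cdot m+|m|^2\big|\leq2B.
\end{equation}
For $R\geq B$ let $E_R$ be the span of $\{m\in S':|m|\leq R\}$, and choose a basis of $E_R$ from this set. The basis vectors satisfy $|\xi\cdot m|\leq2R^2$. Their Gram matrix has determinant at least one and norm at most $dR^2$, so its inverse has norm at most $(dR^2)^{d-1}$. The projection of $\xi$ onto $E_R$ is therefore $O(R^{d+1})$. By \eqref{E:shell}, $|m|\leq C_dR^{d+1}$ for all $m\in S'\cap E_R$.

Put $R_0:=B$ and $R_{i+1}:=R_i^{d+2}$. For some $i\leq d$ we have $E_{R_{i+1}}=E_{R_i}$. Then $m\in S'$ and $|m|\leq R_{i+1}$ imply $|m|\leq C_dR_i^{d+1}\leq R_{i+1}-4B$. A chain starting at $m_0$ thus stays within the distance $R_{i+1}\leq B^{C_1}$.
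\end{proof}

We now use a positive commutator, as in Mourre's method \cite{M81}. The momentum $m$ is replaced by one that is constant near each cluster and hence almost commutes with $\cQ$.

\begin{lemma}\label{L:virial}
$\ \lambda^2\|f\|_{L^2([0,1]^d)}^2\lesssim\lambda^{1/4}\sG^2+\lambda^{5/4}\sG\sF+\sF^2.$
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large. Set $B:=\lambda^{1/(4C_1)}$, so that $B^{C_1}=\lambda^{1/4}$ and $B^{d-r_0}=\lambda^{-2d-13/4}$.

\emph{1) The modified momentum near $k_0\in I$.} Choose a point in each cluster. Let $\eta^0_m$ be this point if $m$ lies within the distance $2B$ of the cluster, and let $\eta^0_m:=m$ if $\dist(m,S)>2B$. Then $|\eta^0_m-m|\leq2\lambda^{1/4}$. We regard the components $\eta^{0,i}$, $i=1,\dots,d$, as diagonal operators. For $q=0,\dots,r_0$ let $\Pi_q$ be the projection onto the indices with $\dist(m,S)>qB/r_0$, and put $\Pi:=\Pi_{r_0}$.

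The $(m,m')$ entry of $[\cQ,\eta^{0,i}]$ is $O(\langle m-m'\rangle^{-r_0}(|m-m'|+\lambda^{1/4}))$. It vanishes if $|m-m'|\leq B$ and one of $m,m'$ lies within the distance $B$ of $S$. Schur's test gives
\begin{equation}\label{E:comm}
|\langle h_1,[\cQ,\eta^{0,i}]h_2\rangle|\lesssim\lambda^{1/4}\|\Pi h_1\|\,\|\Pi h_2\|+\lambda^{-2d-3}\|h_1\|\,\|h_2\|.
\end{equation}
Let $k\in I$ and $|k-k_0|\leq1/\lambda$. Then $|a_m(k)-a_m(k_0)|\lesssim1+|a_m(k_0)|^{1/2}$, so $|a_m(k)|\geq B/2$ for $m\notin S$. Since $\|\Pi_{q+1}\cQ(1-\Pi_q)\|\lesssim B^{d-r_0}$, we obtain
$$\|\Pi_{q+1}h\|\lesssim B^{-1}\big(\|A(k)h\|+\|\Pi_qh\|+B^{d-r_0}\|h\|\big).$$
After $r_0$ steps this gives $\|\Pi h\|\lesssim\|A(k)h\|+B^{d-r_0}\|h\|$. We apply it to $f$ and to $\pa_if$, which solves
\begin{equation}\label{E:df}
A\pa_if+2(k+m)_if=\pa_ig.
\end{equation}
With \eqref{E:ell} and \eqref{E:comm} we find, for these $k$,
\begin{equation}\label{E:comm2}
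\begin{aligned}
|\langle\pa_if,[\cQ,\eta^{0,i}]f\rangle|\lesssim{}&\big(\sG+\lambda\|f\|+\lambda^{-2d-3}\|\nabla f\|\big)\big(\lambda^{1/4}\sG+\lambda^{-1}\|f\|\big)\\
&+\lambda^{-2d-3}\|\nabla f\|\,\|f\|.
\end{aligned}
\end{equation}

\emph{2) The commutator identity.} Let $0\leq\chi\leq1$ be smooth, supported in the interior of $I$ and equal to one on $[0,1]^d$. Write $\chi=\sum_\alpha\chi_\alpha$ with smooth $\chi_\alpha\geq0$, supported in balls of radius $1/\lambda$ around points $k_\alpha\in I$, and with $\sum_\alpha|\nabla\chi_\alpha|\lesssim\lambda$. Let $\eta^\alpha$ be the momentum from step 1) for $k_0=k_\alpha$, and put $\eta(k):=\sum_\alpha\chi_\alpha(k)\eta^\alpha$. Then
$$|\eta_m-\chi m|\leq2\lambda^{1/4}\chi,\qquad|\Div_k\eta_m|\lesssim|m|+\lambda^{5/4}.$$
We multiply \eqref{E:df} by $\eta^if$, use $A\eta^if=\eta^ig+[\cQ,\eta^i]f$, sum over $i$, and integrate the terms $\langle\eta^i\pa_if,g\rangle$ by parts in $k$. The result is
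\begin{align*}
2\int_I\langle((k+m)\cdot\eta)f,f\rangle\dd k=\Real\int_I\Big[&\langle(\Div\eta)f,g\rangle+2\sum_i\langle\pa_ig,\eta^if\rangle\\
&-\sum_i\langle\pa_if,[\cQ,\eta^i]f\rangle\Big]\dd k.
\end{align*}
We have $2(k+m)\cdot\eta_m\geq\chi(\langle m\rangle^2-C\lambda^{1/2})$. By \eqref{E:ell} the left side is at least $c\lambda^2\int\chi\|f\|^2-C\sG^2$. On the right, the first two terms contribute $O(\sG^2+\lambda^{5/4}\sG\sF)$ by \eqref{E:ell}. By \eqref{E:comm2} and \eqref{E:Markov} the last one contributes at most a constant times
$$(\sG+\lambda\sF)(\lambda^{1/4}\sG+\lambda^{-1}\sF)+(\sF+\sG)\sF.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lin}]
We restore the index $l$. For $\Lambda\geq1$ put $\varrho_l:=\min(\lambda_l,\Lambda)$ and $X^2:=\sum_l\varrho_l^{3/2}\sF_l^2$, which is finite because $w\in L^2$. Up to a shift of the index $m$ we have $\tilde w_l(k+m')=\tilde w_{l-b\cdot m'}(k)$ for $m'\in\Z^d$. Hence $X^2\lesssim\sum_l\varrho_l^{3/2}\|\tilde w_l\|_{L^2([0,1]^d)}^2$. Multiply Lemma \ref{L:virial} by $\varrho_l^{3/2}\lambda_l^{-2}$, sum over $l$ and use \eqref{E:PW}. This gives
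$$X^2\lesssim\|Pw\|_\gamma^2+\|Pw\|_\gamma X+\sum_l\lambda_l^{-1/2}\sF_l^2.$$
In the last sum the terms with large $\lambda_l$ are absorbed on the left. The finitely many others are $O(\|Pw\|_\gamma^2)$ by Lemma \ref{L:crude}. Thus $X\lesssim\|Pw\|_\gamma$ uniformly in $\Lambda$. Let $\Lambda\to\infty$. On the $l$-th fiber $1+|\xi|^2+|j|\lesssim\langle m\rangle^2+\lambda_l^2$, so \eqref{E:lin} follows from \eqref{E:ell} with $\tau=3/4$.

For the second claim, Lemma \ref{L:crude} and \eqref{E:PW} show that for each $l$ the functions $\widetilde{(w_i)}_l$ are locally bounded on $\cT$, uniformly in $i$. Montel's theorem, applied in the weak topology of $\ell^2$, gives the holomorphic extension of the limit.
\end{proof}

\section{Coupling of a Pulse to Radiation}\label{S:FGR}

In this section $n\in\N$, $\gamma:=1/(4n)$, and $U$ is a solution of \eqref{E:U} with
\begin{equation}\label{E:class}
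|U(y,s)|\leq ne^{-4\gamma|y|},\qquad n^{-1}\leq\nu\leq n,\qquad|\omega|\leq n.
\end{equation}
Function spaces are now regarded as real vector spaces.

\subsection{Regularity and the linearized operator}

The vector fields
$$Z_1:=\pa_s-b_1\pa_{y_1},\qquad Z_j:=\pa_{y_j}\quad(j=2,\dots,d)$$
are tangent to the level sets of $x_1=y_1+b_1s$.

\begin{lemma}\label{L:reg}
(a) $\|U\|_{H^{1/2}(\cC)}$ is bounded in terms of $n$ and $\|Q\|_{L^\infty}$.

(b) Let $\cZ$ be either $\{\pa_{y_1},\dots,\pa_{y_d},\pa_s\}$ or $\{Z_1,\dots,Z_d\}$. Suppose that the $\cZ$-derivatives of $Q^\flat$ up to order $2q$ are bounded by $M$. Then the $\cZ$-derivatives of $U$ and $\cN(U)$ up to order $q$ are bounded in $L^2_\gamma$ in terms of $n,q,M$.
\end{lemma}

\begin{proof}
Let $\langle y\rangle w$ and $\langle y\rangle P_0w$ lie in $L^2$. The Fourier coefficients in $s$ solve $(\Delta+\omega-\nu j)w_j=F_j$, where $F=P_0w$. Testing with $y\cdot\nabla w_j+\frac d2w_j$ and with $w_j$ gives
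$$\|\nabla w_j\|^2\leq\|yF_j\|\,\|\nabla w_j\|+\tfrac d2\|F_j\|\,\|w_j\|,\qquad|\omega-\nu j|\,\|w_j\|^2\leq\|\nabla w_j\|^2+\|F_j\|\,\|w_j\|.$$
Hence
\begin{equation}\label{E:smooth}
\|w\|_{H^{1/2}(\cC)}\lesssim\|\langle y\rangle P_0w\|_{L^2}+\|w\|_{L^2},
\end{equation}
which proves (a).

Let $H^\tau_\cZ$ be the Sobolev space defined by $\cZ$, and suppose that $U\in H^\tau_\cZ$ for some $0\leq\tau\leq2q$. Since $H^\tau\cap L^\infty$ is an algebra \cite{KP88}, $\cN(U)$ and $F:=P_0U=Q^\flat U+\cN(U)$ lie in $H^\tau_\cZ$. In the second case this is applied on each level set of $x_1$. Let $F_R,U_R$ be the Littlewood-Paley pieces at $\cZ$-frequency $R\geq2$. The projections are uniformly bounded on polynomially weighted $L^2$ spaces, so for large $p$
$$\|\langle y\rangle F_R\|\leq\|F_R\|^{1-1/p}\|\langle y\rangle^pF_R\|^{1/p}\lesssim R^{-\tau+1/8}.$$
By \eqref{E:smooth}, $\|U_R\|\lesssim R^{-\tau-3/8}$, and so $U\in H^{\tau+1/4}_\cZ$. Iterating, we obtain $U,\cN(U)\in H^{2q}_\cZ$. Interpolation with \eqref{E:class} on boxes of unit size bounds the local $L^2$-norms of the derivatives up to order $q$ by $Ce^{-2\gamma|y|}$. This proves (b).
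\end{proof}

Let $Q\in C^{r_0}$. By Proposition \ref{P:lin}, $\cD:=\{w\in\cX:Pw\in L^2_\gamma\}$ is a Banach space with the norm $\|Pw\|_\gamma$. It contains $C_c^\infty(\cC)$ and embeds into $\cH$. The linearization of \eqref{E:U} is
$$\cL:\cD\to L^2_\gamma,\qquad\cL w:=Pw-\sigma^\flat(2|U|^2w+U^2\overline w).$$
It is formally symmetric with respect to $(\cdot,\cdot)$. The first term is an isometry. The second is compact, since $\cH$ embeds compactly into $L^2_{-\gamma}$ and $|U|^2\lesssim e^{-2\gamma|y|}$. Therefore \emph{$\cL$ has a finite dimensional kernel and a closed range.}

We call $Q$ \emph{rough} if $Q(x)=Q_0(x)+\Theta(x_1)$, where $Q_0$ is smooth and, for some integer $r\geq r_0$, the periodic function $\Theta$ is $C^r$ but is not $C^{r+1}$ on any interval. The aim of this section is

\begin{proposition}\label{P:FGR}
Let $Q$ be rough, and suppose that $|U|$ is not invariant under the shifts $\mathcal S_h$. Then the functions $\phi^\flat U$, $\phi\in C^\infty(\T^d,\R)$, span an infinite dimensional subspace of $L^2_\gamma/\Ran\cL$.
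\end{proposition}

\subsection{From linear to nonlinear perturbations}

We treat $x_1$ as an evolution variable and $\Theta$ as a rough driving signal. That such a signal separates drift from noise, and so generates Lie brackets, is the idea of Norris's lemma in stochastic analysis, see \cite{N86} and the deterministic version in \cite{HP13}. An elementary form suffices here.

\begin{lemma}\label{L:bracket}
Let $Q$ be rough. Suppose that $\psi\in L^2_{-\gamma}$ annihilates $\Ran\cL$ and all $\phi^\flat U$, $\phi\in C^\infty(\T^d,\R)$. Then $(c^\flat|U|^{2k}U,\psi)=0$ for all $c\in C_c^\infty(O,\R)$ and $k\in\N_0$.
\end{lemma}

\begin{proof}
\emph{1) The evolution in $x_1$.} Let $\Sigma:=\{(y,s)\in\cC:y_1+b_1s\in2\pi\Z\}$, with the measure $\dd y_2\cdots\dd y_d\dd s$. The map $(\theta,\zeta)\mapsto\zeta+\theta e_1$ identifies $[0,2\pi)\times\Sigma$ with $\cC$. We view functions on $\cC$ as functions of $\theta\in\R$ with values in functions on $\Sigma$, and write $'=\pa_\theta=\pa_{y_1}$. With $\mu:=\nu b_1/2$ and $p:=U'+\ri\mu U$, equation \eqref{E:U} becomes
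\begin{equation}\label{E:ODE}
U'=p-\ri\mu U,\qquad p'=-\ri\mu p+LU+\sigma^\flat|U|^2U+\Theta(\theta)U,
\end{equation}
where $L:=-\ri\nu Z_1-\sum_{j\geq2}Z_j^2-\omega-\mu^2+Q_0^\flat$.

Let $H^q_{\pm\gamma}:=e^{\mp\gamma\langle y\rangle}H^q(\Sigma)$. Since the $Z_j$ annihilate $\Theta(\theta)$, Lemma \ref{L:reg}(b) applies for every $q$. Together with \eqref{E:ODE} it gives $U,p\in C^1(\R,H^q_\gamma)$ for all $q$. In particular,
\begin{equation}\label{E:C1}
U\in C^1(\cC)\ \text{ with bounded first derivatives.}
\end{equation}
Next, $\cL\psi=0$ in distributions, so $\psi$ and $\varphi:=\psi'+\ri\mu\psi$ solve the linearization of \eqref{E:ODE}. It follows that $(\pa_\theta+\ri\mu)^2\psi\in L^2_{\rm loc}(\R,H^{-2}_{-\gamma})$, and then that $\psi,\varphi\in C^1(\R,H^{-4}_{-\gamma})$.

\emph{2) Densities.} A \emph{density} is a real polynomial $h$ in the symbols $Z^\alpha U$, $Z^\alpha p$ and their conjugates, with coefficients $c^\flat$, $c\in C^\infty(\T^d,\C)$, all of whose monomials have degree at least two. Define
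$$\rho_h(\theta):=\int_\Sigma\frac{\rm d}{{\rm d}\delta}\Big|_{\delta=0}h(U+\delta\psi,\,p+\delta\varphi)\,(\theta,\cdot).$$
The integrand is linear in $\psi,\varphi$ and their $Z$-derivatives, and the integral is understood as the duality between $H^q_\gamma$ and $H^{-q}_{-\gamma}$. By step 1), $\rho_h$ is $2\pi$-periodic and $C^1$.

Let $X_0,X_1$ be the derivations which commute with the $Z_j$ and with conjugation and satisfy
$$\begin{array}{lll}
X_0U=p-\ri\mu U,\quad&X_0p=-\ri\mu p+LU+\sigma^\flat|U|^2U,\quad&X_0c^\flat=(\pa_1c)^\flat,\\[2pt]
X_1U=0,&X_1p=U,&X_1c^\flat=0.
\end{array}$$
They map densities to densities. Along \eqref{E:ODE} we have $h'=X_0h+\Theta X_1h$. Linearizing this identity and using the product rule for the duality, we get
\begin{equation}\label{E:rho}
\rho_h'=\rho_{X_0h}+\Theta\,\rho_{X_1h}.
\end{equation}
As $\Theta\in C^r$, induction shows that $\rho_h\in C^{r+1}$ for every density $h$.

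\emph{3) The brackets.} Let $\mathcal I$ be the space of densities with $\rho_h\equiv0$, and let $h\in\mathcal I$. If $\rho_{X_1h}$ were nonzero on an interval, then $\Theta=-\rho_{X_0h}/\rho_{X_1h}$ would be $C^{r+1}$ there. Hence $X_1h\in\mathcal I$, and by \eqref{E:rho} also $X_0h\in\mathcal I$. So $\mathcal I$ is invariant under $X_0$, $X_1$ and $D:=X_1X_0-X_0X_1$. One computes
$$DU=U,\qquad Dp=-p,\qquad Dc^\flat=0.$$
Thus $D$ multiplies a monomial by its \emph{weight}, the number of factors $Z^\alpha U,Z^\alpha\overline U$ minus the number of factors $Z^\alpha p,Z^\alpha\overline p$. Consequently $\mathcal I$ contains the components of fixed weight of each of its elements.

Taking $\phi(x)=c(x)\phi_1(x_1)$ with arbitrary smooth periodic $\phi_1$ in the hypothesis, we see that $c^\flat|U|^2\in\mathcal I$ for all real smooth $c$. Suppose that $c^\flat|U|^{2k}\in\mathcal I$ for some $k\geq1$. We have
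$$X_0(c^\flat|U|^{2k})=(\pa_1c)^\flat|U|^{2k}+2k\,c^\flat|U|^{2k-2}\Real(\overline Up),$$
so the component of weight $2k+2$ of $X_0^2(c^\flat|U|^{2k})$ is $2k\,(c\sigma)^\flat|U|^{2k+2}$. It lies in $\mathcal I$. Multiplication by $\sigma$ is a bijection of $C_c^\infty(O,\R)$. By induction, $c^\flat|U|^{2k+2}\in\mathcal I$ for all $c\in C_c^\infty(O,\R)$ and $k\geq0$. Integrating the corresponding $\rho_h$ over a period proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{P:FGR}}

Suppose that the span is finite dimensional. Then
$$\cR:=\Ran\cL+\{\phi^\flat U:\phi\in C^\infty(\T^d,\R)\}$$
is closed in $L^2_\gamma$. By Lemma \ref{L:bracket} and the Hahn-Banach theorem it contains all $c^\flat|U|^{2k}U$ with $c\in C_c^\infty(O,\R)$. Define
$$\Phi:\cC\to\T^d\times\R,\qquad\Phi(y,s):=(y+bs,\,|U(y,s)|^2).$$
The Weierstrass approximation theorem gives
\begin{equation}\label{E:inR}
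(g\circ\Phi)\,U\in\cR\qquad\text{for all }g\in C_c(O\times(0,\infty),\R).
\end{equation}

\emph{1) The sheets of $\Phi$.} By \eqref{E:C1} the map $\Phi$ is $C^1$, and its Jacobian is $\pm(\pa_s-b\cdot\nabla_y)|U|^2$. By hypothesis this is nonzero on some open set. Because of (A2), the image of $\Phi$ contains an open subset of $O\times(0,\infty)$. By Sard's theorem this subset contains a regular value. The decay of $U$ makes $\Phi$ proper over $\T^d\times(0,\infty)$. Hence the regular value has a neighborhood $\cO\Subset O\times(0,\infty)$ whose preimage is bounded and consists of finitely many disjoint sheets
$$\zeta_i=(y^{(i)},s^{(i)}):\cO\to\cC,\qquad i=1,\dots,i_*,\quad i_*\geq1,$$
where $\Phi\circ\zeta_i={\rm id}$ and the absolute Jacobians $J_i$ of $\zeta_i$ are positive and bounded. After shrinking $\cO$ we can choose a unit vector $e\in\R^d$ such that at every point of $\cO$
\begin{equation}\label{E:sep}
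(e\cdot y^{(i)},s^{(i)})\neq(e\cdot y^{(i')},s^{(i')})\quad\text{in }\R\times(\R/2\pi\Z)\quad\text{for }i\neq i'.
\end{equation}

\emph{2) High frequency beams almost annihilate $\cR$.} For large $j\in\N$ put
$$\xi_j:=(\omega+\nu j)^{1/2},\qquad\vartheta_j:=\xi_j\,e\cdot y-js,\qquad\psi_j:=e^{\ri\vartheta_j}\beta\big(\xi_j^{-1}(e\cdot y)e+y^\perp\big).$$
Here $y^\perp:=y-(e\cdot y)e$, and $\beta\in C_c^\infty(\R^d)$ equals one on a ball so large that $\psi_j=e^{\ri\vartheta_j}$ on $\Phi^{-1}(\cO)$. Note that $P_0e^{\ri\vartheta_j}=0$ and that a derivative of the cutoff in the direction $e$ gains the factor $\xi_j^{-1}$. For $z\in\{1,\ri\}$ we therefore have
$$\cL(z\psi_j)=e^{\ri\vartheta_j}\alpha_++e^{-\ri\vartheta_j}\alpha_-,$$
where $\alpha_\pm$ and $\nabla_y\alpha_\pm$ are bounded uniformly in $j$, by \eqref{E:C1}, and are supported in a set of measure $O(\xi_j)$. So $\cL(z\psi_j)$ is $O(\xi_j^{1/2})$ in $L^2$ and $O(\xi_j^{-1/2})$ in $L^2_sH^{-1}_y$. By interpolation it is $O(\xi_j^{-1/4})$ in $L^2_sH^{-3/4}_y$. Proposition \ref{P:lin} yields
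$$|(\cL w,z\psi_j)|=|(w,\cL(z\psi_j))|\lesssim\xi_j^{-1/4}\|w\|_\cD\qquad(w\in\cD).$$
The range of $\cL$ is closed and has finite codimension in $\cR$. Moreover, $(F,z\psi_j)\to0$ for each fixed $F\in L^2_\gamma\subset L^1$ by the Riemann-Lebesgue lemma. With the open mapping theorem we conclude that
\begin{equation}\label{E:unif}
\sup\{|(F,z\psi_j)|:F\in\cR,\ \|F\|_\gamma\leq1\}\to0\qquad(j\to\infty).
\end{equation}

\emph{3) The contradiction.} For $g\in C_c(\cO,\R)$ we have $\|(g\circ\Phi)U\|_\gamma\lesssim\|g\|_{L^2(\cO)}$ and
$$((g\circ\Phi)U,z\psi_j)=\int_\cO g\,\Real(\overline z\,\Xi_j),\qquad\Xi_j:=\sum_{i=1}^{i_*}J_i\,U(\zeta_i)\,e^{-\ri\vartheta_j(\zeta_i)}.$$
Hence \eqref{E:inR} and \eqref{E:unif} imply $\|\Xi_j\|_{L^2(\cO)}\to0$. On the other hand, if $(t,s)\neq(0,0)$ in $\R\times(\R/2\pi\Z)$, then
$$\sum_{R\leq j<2R}e^{\ri(\xi_jt-js)}=O(R^{1/2})\qquad(R\to\infty).$$
Indeed, $j\mapsto e^{\ri\xi_jt}$ has total variation $O(R^{1/2})$ on $[R,2R]$. For $s\neq0$ we sum by parts. For $s=0$ we compare with $\int_R^{2R}e^{\ri t\sqrt{\omega+\nu j}}\dd j=O(R^{1/2})$. By \eqref{E:sep} and dominated convergence,
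$$\frac1R\sum_{R\leq j<2R}\|\Xi_j\|_{L^2(\cO)}^2\to\sum_{i=1}^{i_*}\int_\cO J_i^2|U(\zeta_i)|^2>0.$$
This contradiction proves Proposition \ref{P:FGR}. \qed

\section{Nonexistence of Moving Pulses}\label{S:proof}

We now prove Theorem \ref{T:main}.

\subsection{The exceptional sets}

Fix $b\in\Z^d$ and $n\in\N$, and let $\gamma=1/(4n)$. Let $\cM$ be the set of all
$$z=(W,\eps,\nu,\omega,U)\in C^0(\T^d,\R)\times\R^3\times L^2(\cC)$$
which satisfy \eqref{E:U} with $Q=V+\eps W$, the bounds \eqref{E:class}, and
$$n^{-1}\leq|\eps|\leq n,\qquad\int_0^1\big\|\,|U|\circ\mathcal S_h-|U|\,\big\|_{L^2}\dd h\geq n^{-1}.$$
If $z_i\in\cM$ and $W_i$ converges uniformly, then Lemma \ref{L:reg}(a) and the uniform decay give a convergent subsequence of $z_i$, and its limit lies in $\cM$. So the projection $\cM\to C^0$, $z\mapsto W$, is proper. Its image $\cB_{b,n}$ is closed in $C^0$.

Every pulse with a time dependent modulus, for any $\eps\neq0$, defines a point of one of the sets $\cM$. It therefore suffices to show that $\cB_{b,n}\cap C^\infty$ has no interior point in $C^\infty$. Then $\cB_{b,n}\cap C^r$ is closed and nowhere dense in $C^r$ for each $r\in\N_0\cup\{\infty\}$, and by Baire's theorem we may take for $\mathcal G$ the complement of $\bigcup_{b,n}\cB_{b,n}$.

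Suppose that $W_0$ is an interior point. Then there are $r\geq r_0$ and $\delta>0$ such that $\cB_{b,n}$ contains all smooth $W$ with $\|W-W_0\|_{C^r}<\delta$. By mollification and closedness it contains all $W\in C^r$ with this property. Choose
$$W_*:=W_0+\Theta(x_1),\qquad\|\Theta\|_{C^r}<\delta/2,$$
where $\Theta$ is $C^{r+1}$ on no interval. A small multiple of an $r$-fold periodic primitive of a Weierstrass function will do. Then $V+\eps W_*$ is rough for every $\eps\neq0$. Let
$$\cM':=\{z\in\cM:\|W-W_0\|_{C^r}\leq\delta\}.$$
On $\cM'$ the bounds \eqref{E:par} hold with a common $M$. By Lemma \ref{L:reg}(b), $\pa_sU$ is bounded in $L^2_\gamma$ on $\cM'$.

\subsection{A finite dimensional reduction}

\begin{lemma}\label{L:Lip}
Let $z_*=(W_*,\eps_*,\nu_*,\omega_*,U_*)\in\cM$. There are a closed neighborhood $\mathcal U$ of $z_*$ in $\cM$, a finite dimensional space $E\subset C^\infty(\T^d,\R)$, a map $\mathbf c:\cM\to\R^{\dim E-1}$ and $C>0$ such that
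$$\|W'-W\|_{L^\infty}\leq C|\mathbf c(z')-\mathbf c(z)|\qquad\text{for all }z,z'\in\mathcal U\cap\cM'\text{ with }W'-W\in E.$$
\end{lemma}

\begin{proof}
Let $\cL$ be the linearization at $z_*$ and $q:=\dim\ker\cL$. Choose a bounded real linear map $\ell:L^2(\cC)\to\R^q$ which is injective on $\ker\cL$, and put $\mathbf c(z):=(\eps,\nu,\omega,\ell U)$. By Proposition \ref{P:FGR} there is a space $E$ of dimension $q+4$ such that $\phi^\flat U_*\notin\Ran\cL$ for all $\phi\in E\setminus\{0\}$.

If the claim fails, there are sequences $z_i,z_i'\to z_*$ in $\cM'$ with $\phi_i:=W_i'-W_i\in E\setminus\{0\}$ and
\begin{equation}\label{E:small}
|\mathbf c(z_i')-\mathbf c(z_i)|=o(\|\phi_i\|_{L^\infty}).
\end{equation}
Put $w_i:=U_i'-U_i\in L^2_\gamma$ and $t_i:=\|\phi_i\|_{L^\infty}+\|w_i\|_{-\gamma}$, and let $P_i$ be the operator belonging to $z_i$. Subtracting the two equations, we get
\begin{align*}
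P_iw_i={}&\cN(U_i')-\cN(U_i)+\eps_i'\phi_i^\flat U_i'\\
&+\big[(\eps_i'-\eps_i)W_i^\flat-\ri(\nu_i'-\nu_i)\pa_s-(\omega_i'-\omega_i)\big]U_i'.
\end{align*}
In $L^2_\gamma$ the first line on the right is $O(t_i)$, because $|\cN(U_i')-\cN(U_i)|\lesssim e^{-2\gamma|y|}|w_i|$. The second line is $o(t_i)$ by \eqref{E:small}. By Proposition \ref{P:lin}, along a subsequence $w_i/t_i$ converges weakly in $\cH$, and strongly in $L^2_{-\gamma}$, to some $w\in\cX$. We may also assume that $\phi_i/t_i\to\phi\in E$. Then
$$\|\phi\|_{L^\infty}+\|w\|_{-\gamma}=1,$$
and $\ell w=0$ by \eqref{E:small}. Since $U_i,U_i'\to U_*$ in $L^2$ with a uniform pointwise bound, we can pass to the limit in the equation in the sense of distributions. We find $w\in\cD$ and $\cL w=\eps_*\phi^\flat U_*$. The choice of $E$ gives $\phi=0$. Hence $w\in\ker\cL$, and $\ell w=0$ gives $w=0$. This contradicts the normalization.
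\end{proof}

\subsection{Conclusion of the proof}

The set of all $z\in\cM$ with $W=W_*$ is compact. We cover it by the interiors of finitely many neighborhoods $\mathcal U_1,\dots,\mathcal U_p$ from Lemma \ref{L:Lip}, with spaces $E_1,\dots,E_p$. By properness, every $z\in\cM$ with $W$ uniformly close to $W_*$ lies in one of them.

Put $E_*:=E_1+\dots+E_p$. Let $\mathcal W_i$ be the set of those $W\in W_*+E_*$ with $\|W-W_*\|_{C^r}\leq\delta/2$ which are projections of points of $\mathcal U_i$. This set is closed. By Lemma \ref{L:Lip} its intersection with any translate of $E_i$ is a Lipschitz image of a subset of $\R^{\dim E_i-1}$, and so has Lebesgue measure zero in that translate. By Fubini's theorem $\mathcal W_i$ is a null set in $W_*+E_*$.

However, all $W\in W_*+E_*$ near $W_*$ belong to $\cB_{b,n}$, and hence to $\mathcal W_1\cup\dots\cup\mathcal W_p$. This is impossible. So $\cB_{b,n}\cap C^\infty$ has no interior point, and Theorem \ref{T:main} is proved. \qed

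\end{document}
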